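# A lower bound on lepton number violation in leptoquark decays to inverse seesaw neutrinos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leptoquark decays produce the heavy neutrinos of the inverse seesaw at a rate independent of the active-sterile mixing. We show that at small mixing these decays must violate lepton number, except on one hypersurface of the parameter space, which we identify exactly. For three pseudo-Dirac pairs with arbitrary masses, widths and flavor structure, we derive a closed-form lower bound on the wrong-sign decay probability. If the leptoquark feeds the three heavy neutrinos equally, the guaranteed same-sign fraction of dilepton events approaches 5/18, and this value is optimal. For TeV masses the bound becomes sizable at squared mixings of a few times $10^{-7}$. A null result for same-sign events then gives a *lower* limit on the mixing.

## I. Introduction

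Oscillation experiments have established that neutrinos are massive, and the inverse seesaw [1] is one of the few explanations that the LHC can test. It adds two singlet fermions per generation, which combine into heavy pseudo-Dirac neutrinos. The light masses are proportional to a small lepton number violating (LNV) matrix $\mu$.

Weak production of the heavy states needs a large active-sterile mixing. Das, Ghosh, Mitra and Mondal [2] showed that a scalar leptoquark (LQ) removes this requirement, since it is pair produced by QCD and can decay to a quark and a heavy neutrino. Their same-sign dilepton signal arises from leptonic $W$ decays and conserves lepton number. Later LQ studies either keep lepton number conserved [3] or assume a Majorana neutrino [4].

For one isolated pair, it is known which description applies. Heavy neutrino-antineutrino oscillations give LNV when the splitting $\Delta M$ exceeds the width [5–7]. The estimate $\Delta M\sim m_\nu/\theta^2$ then suggests LNV at small mixing $\theta$.

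A realistic inverse seesaw has several pairs, however, and this estimate is not a bound. Fernández-Martínez, Marcano and Naredo-Tuero [8] found that with more than one pair the splittings can be made arbitrarily small while fitting the oscillation data. Moreover, the single-pair formula fails when pairs overlap. To our knowledge, no guaranteed LNV rate has been available for the three-generation model.

In this work we derive such a rate. It is controlled by one combination of the singular values of $\mu$ and holds for every heavy spectrum. The LQ channel thereby becomes a test of lepton number and a probe of the mixing itself. All results are analytic.

Sec. II introduces the model and the observables. Sec. III reviews the present status and defines three benchmarks. The bound is stated, derived and applied in Sec. IV, and we conclude in Sec. V. The Appendix proves an algebraic lemma.

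## II. Inverse seesaw with a scalar leptoquark

We use the field content of Ref. [2]: three singlets $\nu_R$, three singlets $X$, and a scalar $\Delta\sim(3,2,1/6)$. The relevant terms are

$$
\mathcal L\supset-\bar\nu_Rm_D\nu_L-\bar\nu_RM_RX-\tfrac12\overline{X^c}\mu X+\bar QY_R\Delta\,\nu_R+\bar d_RY_L\tilde\Delta^\dagger L+\text{h.c.}\tag{1}
$$

### A. Neutrino masses

In the basis $M_R=\mathrm{diag}(M_i)$, the mixing matrix, the tree-level light mass matrix and the non-unitarity matrix are

$$
\Theta=m_D^\dagger M_R^{-1},\qquad m_\nu=\Theta^*\mu\,\Theta^\dagger,\qquad \eta=\Theta\Theta^\dagger .\tag{2}
$$

We take $\Theta$ invertible and call the extreme eigenvalues of $\eta$ the squared mixings $\eta_{\min}$ and $\eta_{\max}$. Writing $\Theta=\eta^{1/2}V$ with $V$ unitary gives

$$
\mu=V^T(\eta^*)^{-1/2}m_\nu\,\eta^{-1/2}V.\tag{3}
$$

The singular values $s_1\ge s_2\ge s_3$ of $\mu$ are therefore fixed by the low-energy quantities $m_\nu$ and $\eta$, while $V$ and the $M_i$ remain free. If $m_{(k)}$ are the light masses in decreasing order, then

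$$
m_{(k)}/\eta_{\max}\le s_k\le m_{(k)}/\eta_{\min}.\tag{4}
$$

The central quantities of this work are

$$
\delta=|s_1-s_2-s_3|,\qquad \xi=\delta/s_1\in[0,1].\tag{5}
$$

### B. Production and decay of the heavy neutrinos

We work at leading order in $\eta$ and in $\mu/M_i$, which is justified for $m_{(1)}/M_i\ll\eta_{\min}\le\eta_{\max}\ll1$. The heavy neutrinos $N_i$ lie between the Higgs and LQ masses. We assume that they decay through their mixing, to $\ell W$, $\nu Z$ and $\nu h$. This holds for small enough $Y_{L,R}$, because the LQ-mediated three-body widths are quartic in these couplings, while QCD pair production does not depend on them.

The width matrix is [9]

$$
\gamma_{ij}=\sqrt{\kappa_i\kappa_j}\,(\Theta^\dagger\Theta)_{ij},\qquad
\kappa_i=\frac{M_i^3}{32\pi v^2}\left[2F(r_W)+F(r_Z)+(1-r_h)^2\right]\le\frac{M_i^3}{8\pi v^2},\tag{6}
$$

with $v=246$ GeV, $r_B=m_B^2/M_i^2$ and $F(r)=(1-r)^2(1+2r)$.

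The rest-frame amplitudes $(\psi_N,\psi_{\bar N})$ evolve with the Weisskopf–Wigner Hamiltonian $H=H_0-i\Gamma/2$, where

$$
H_0=\begin{pmatrix}h&\mu^*/2\\ \mu/2&h^*\end{pmatrix},\qquad
\Gamma=\begin{pmatrix}\gamma&0\\0&\gamma^*\end{pmatrix}.\tag{7}
$$

The off-diagonal block is the term of first order in $\mu$ in the squared heavy mass matrix, divided by $2M$. The Hermitian matrix $h$ contains the Dirac masses and their lepton number conserving corrections. We leave it arbitrary.

Let $J=\mathrm{diag}(1,1,1,-1,-1,-1)$ be lepton number. For an initial state $\psi$, the mean lepton number of the decay products is $\psi^\dagger K\psi$, with

$$
K=\int_0^\infty dt\;e^{iH^\dagger t}J\Gamma e^{-iHt}.\tag{8}
$$

The same integral with $\Gamma$ in place of $J\Gamma$ equals 1. Since $-\Gamma\le J\Gamma\le\Gamma$, we have $\|K\|\le1$. Differentiating the integrand gives

$$
-i[H_0,K]+\tfrac12\{\Gamma,K\}=J\Gamma .\tag{9}
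$$

The wrong-sign probabilities of an initial $N$ or $\bar N$ are the expectation values of the $3\times3$ matrices $p=(1-K_{NN})/2$ and $\bar p=(1+K_{\bar N\bar N})/2$. Their sum over the six states is

$$
\mathcal P=\mathrm{Tr}\,p+\mathrm{Tr}\,\bar p=3-\tfrac12\mathrm{Tr}\,JK .\tag{10}
$$

Eq. (7) also covers widely separated masses. Because $\|K\|\le1$, Eq. (9) makes the blocks of $K$ between two pairs vanish as their mass difference grows. For an isolated pair one recovers the known result [5]

$$
p_{ii}=\bar p_{ii}=\frac12\,\frac{|\mu_{ii}|^2}{|\mu_{ii}|^2+\gamma_{ii}^2}.\tag{11}
$$

Now consider $pp\to\Delta\bar\Delta\to q\bar N\,\bar qN$, with both heavy neutrinos decaying to $\ell W$ and all lepton flavors summed. In this sample the $N$ is described by the density matrix

$$
\rho_{ij}\propto\sum_aY_R^{ai*}Y_R^{aj}\sqrt{\phi_{ai}\phi_{aj}},\qquad \mathrm{Tr}\,\rho=1,\tag{12}
$$

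and the $\bar N$ by $\rho^*$. Here $\phi_{ai}$ is the phase-space factor of $\Delta\to q_a\bar N_i$ times the $\ell W$ branching ratio of $N_i$. Entries of $\rho$ between widely separated states do not contribute and are set to zero. We denote the smallest eigenvalue of the resulting matrix by $\rho_{\min}$.

The two scalars decay independently. The two leptons produced directly by the heavy neutrinos therefore have the same sign with probability

$$
f_{SS}=f(1-\bar f)+\bar f(1-f),\qquad f=\mathrm{Tr}\,\rho p,\quad \bar f=\mathrm{Tr}\,\rho^*\bar p .\tag{13}
$$

Dirac neutrinos give $f_{SS}=0$, and Majorana neutrinos give $1/2$.

## III. Present status and benchmark points

Precision data constrain the diagonal entries of $\eta$ at the level of $10^{-3}$ to $10^{-4}$ [10]. The benchmarks of Ref. [2] have $\mu$ of tens of eV, corresponding to $\theta^2\sim10^{-3}$. There Eq. (11) is negligible. The LQ channel is most valuable at much smaller mixing, where weak production is unobservable.

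We use $\Delta m^2_{21}=7.5\times10^{-5}\ \mathrm{eV}^2$ and $m_{(1)}\simeq0.05$ eV [11], and consider three benchmark classes.

- **BP1:** $\mu\propto1$, with arbitrary $m_D$ and $M_R$ and either mass ordering. Here $\xi=1$.
- **BP2:** $\eta\propto1$, with normal ordering and arbitrary $M_R$. Here $\xi=(m_3-m_2-m_1)/m_3$, which is $0.83$ for $m_1=0$.
- **BP3:** diagonal $m_D$ and $M_R$, as in Ref. [2], with separated masses.

BP2 does not rely on exact universality. For normal ordering, Eq. (4) gives $\delta\ge m_3/\eta_{\max}-(m_1+m_2)/\eta_{\min}$. For $m_1=0$, $\delta$ cannot vanish unless $\eta_{\max}/\eta_{\min}$ reaches $m_3/m_2\simeq5.8$.

## IV. Analysis and results

### A. The bound

**Theorem.** *Let $h$ be Hermitian, $\gamma$ positive definite and $\mu$ complex symmetric, all $3\times3$. Let $\gamma_{\max}$ be the largest eigenvalue of $\gamma$, and define $\Lambda^2=\gamma_{\max}\mathrm{Tr}\,\gamma$. Then*

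$$
\boxed{\;\omega_0\le\mathcal P\le6-\omega_0,\qquad \omega_0=1-\frac1{\sqrt{1+2\delta^2/\Lambda^2}}\;}\tag{14}
$$

*If $\gamma\propto1$, one may replace $\omega_0$ by $\delta^2/(\delta^2+\Lambda^2)$.*

The bound does not involve $h$. No choice of degeneracies or level crossings can evade it, and $h$, $\gamma$ and $\mu$ need not be diagonal in a common basis.

### B. Derivation

We write $\|\cdot\|_1$ for the sum of the singular values. The unitary map

$$
(\psi_N,\psi_{\bar N})\mapsto(\psi_N+\psi_{\bar N},\,-i\psi_N+i\psi_{\bar N})/\sqrt2
$$

leads to the Majorana basis, in which $H_0$ and $\Gamma$ are real symmetric. In this basis $J=i\mathcal I$, where $\mathcal I$ is a *complex structure*: a real antisymmetric matrix with $\mathcal I^2=-1$. It commutes with $\Gamma$.

Any other complex structure $\mathcal I'$ is an alternative definition of lepton number. The following lemma, proved in the Appendix, states that no such redefinition reduces the LNV term below $\delta$.

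**Lemma.** *For every complex structure $\mathcal I'$ on $\mathbb R^6$, the matrix $E=\frac12(H_0+\mathcal I'H_0\mathcal I')$ satisfies $\|E\|_1\ge\delta$.*

The idea of the proof of the theorem is that a small $\mathcal P$ would allow us to construct from $K$ a lepton number that is conserved better than this.

*Step 1: reduction to singular values.* Write $K=S+iA$, with $S$ real symmetric and $A$ real antisymmetric. The singular values of $A$ come in three equal pairs $a_k$, and $a_k\le\|K\|\le1$. Define

$$
w_k=1-a_k,\qquad w=\max_kw_k,\qquad\omega=\sum_kw_k.
$$

Since $|\mathrm{Tr}\,JK|=|\mathrm{Tr}\,\mathcal I^TA|\le\|A\|_1=6-2\omega$, Eq. (10) gives $\omega\le\mathcal P\le6-\omega$. It remains to show that $\omega\ge\omega_0$. We may assume $\omega<1$, so that $A$ is invertible.

*Step 2: a bound on $S$.* Multiply Eq. (9) by $K$ and take the trace. The commutator drops out, leaving

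$$
\mathrm{Tr}\,\Gamma S^2+\mathrm{Tr}\,\Gamma A^TA=\mathrm{Tr}\,\Gamma\mathcal I^TA.\tag{15}
$$

The inequality $\mathrm{Tr}\,\Gamma(A-\mathcal I)^T(A-\mathcal I)\ge0$ bounds the right side by $\frac12\mathrm{Tr}\,\Gamma(1+A^TA)$. Hence

$$
\mathrm{Tr}\,\Gamma S^2\le\tfrac12\mathrm{Tr}\,\Gamma(1-A^TA)\le\gamma_{\max}\sum_k(1-a_k^2)\le\gamma_{\max}(2\omega-w^2).\tag{16}
$$

*Step 3: an almost conserved lepton number.* In the polar decomposition $A=\mathcal I'B$, the matrix $\mathcal I'$ is a complex structure that commutes with $B=(A^TA)^{1/2}\ge1-w$. The real part of Eq. (9) reads

$$
[H_0,A]=-T,\qquad T=\tfrac12\{\Gamma,S\}.\tag{17}
$$

The matrix $E$ of the Lemma anticommutes with $\mathcal I'$, and $H_0-E$ commutes with it. Using $[E,A]=-\mathcal I'\{B,E\}$, the part of Eq. (17) that anticommutes with $\mathcal I'$ is

$$
\mathcal I'\{B,E\}=\tfrac12(T+\mathcal I'T\mathcal I').
$$

Thus $\|\{B,E\}\|_1\le\|T\|_1$. The Cauchy–Schwarz inequality gives

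$$
\|T\|_1\le\|\Gamma S\|_1\le(\mathrm{Tr}\,\Gamma\;\mathrm{Tr}\,\Gamma S^2)^{1/2}.
$$

The identity $E=\int_0^\infty e^{-\tau B}\{B,E\}e^{-\tau B}d\tau$ and the Lemma now yield

$$
\delta^2\le\|E\|_1^2\le\frac{\mathrm{Tr}\,\Gamma\;\mathrm{Tr}\,\Gamma S^2}{4(1-w)^2}.\tag{18}
$$

*Step 4: conclusion.* Insert Eq. (16) and $\mathrm{Tr}\,\Gamma=2\,\mathrm{Tr}\,\gamma$ to obtain

$$
\frac{2\delta^2}{\Lambda^2}\le\frac{2\omega-w^2}{(1-w)^2}\le\frac1{(1-\omega)^2}-1.\tag{19}
$$

The second inequality holds because the middle expression increases with $w$ for $0\le w\le\omega$. Eq. (19) is equivalent to $\omega\ge\omega_0$.

If $\gamma\propto1$, Eq. (15) gives the stronger estimate $\mathrm{Tr}\,S^2\le2\sum_ka_k(1-a_k)\le2(\omega-w^2)$. Eq. (18) then becomes

$$
\frac{\delta^2}{\Lambda^2}\le\frac{\omega-w^2}{(1-w)^2}\le\frac{\omega}{1-\omega},
$$

where the last step is equivalent to $(\omega-w)^2\ge0$. This gives $\omega\ge\delta^2/(\delta^2+\Lambda^2)$. ∎

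### C. Optimality

Fix any $m_\nu$ and $\eta$, and let $d=s_1-s_2-s_3$. By Eq. (3) and the Takagi factorization, $V$ can be chosen so that $\mu$ is any real symmetric matrix with eigenvalues $(s_1,-s_2,-s_3)$.

Since $-s_2\le d\le s_1$, both $(d,0,0)$ and $(d/3,d/3,d/3)$ are majorized by these eigenvalues. By Horn's theorem [12], both occur as the diagonal of such a matrix. We take the $M_i$ well separated, so that Eq. (11) applies.

The first diagonal gives

$$
\mathcal P=\frac{\delta^2}{\delta^2+\gamma_{11}^2}.\tag{20}
$$

The limit $\omega_0\to1$ therefore cannot be raised for any low-energy data. If $\delta=0$, Eq. (20) gives $\mathcal P=0$. Thus, to the order considered, *given $m_\nu$ and $\eta$, all three heavy neutrinos can decay as Dirac particles if and only if $s_1=s_2+s_3$.*

For $\gamma\propto1$, the second diagonal gives $\mathcal P=\delta^2/\Lambda^2+O(\delta^4/\Lambda^4)$, in agreement with the expansion of $\omega_0$. The bound is thus optimal in both limits. We do not claim optimality in between.

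### D. Same-sign dileptons and the mixing

Let $u=f+\bar f$. Since $0\le p,\bar p\le1$, we have $u\ge\rho_{\min}\mathcal P$ and $2-u\ge\rho_{\min}(6-\mathcal P)$. Also, $f_{SS}=u-2f\bar f\ge u(2-u)/2$. The theorem then implies

$$
f_{SS}\ge\rho_{\min}\omega_0\left(1-\tfrac12\rho_{\min}\omega_0\right).\tag{21}
$$

For separated masses, $\rho_{\min}$ is the smallest of the three event fractions. A LQ that couples only to the third quark generation is then covered, provided all three $Y_R^{3i}$ are nonzero.

Let $M$ be the largest heavy mass. Eqs. (4) and (6) give $\delta\ge\xi m_{(1)}/\eta_{\max}$ and $\Lambda\le\sqrt3\,\eta_{\max}M^3/(8\pi v^2)$. Therefore

$$
\frac\delta\Lambda\ge\left(\frac{\eta_*}{\eta_{\max}}\right)^2,\qquad
\eta_*=\left(\frac{8\pi v^2\xi\,m_{(1)}}{\sqrt3\,M^3}\right)^{1/2}\simeq2.1\times10^{-7}\sqrt\xi\left(\frac{1\ \rm TeV}{M}\right)^{3/2}.\tag{22}
$$

For BP1 and $M=400$, $600$ and $800$ GeV, this is $\eta_*=8.3$, $4.5$ and $2.9$ in units of $10^{-7}$. The values for BP2 are 9% lower. Table I shows the resulting bounds.

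| $\eta_{\max}/\eta_*$ | 3 | 2 | 1 | 1/2 | 1/10 | $\to0$ |
|---|---|---|---|---|---|---|
| $\mathcal P\ge$ | 0.012 | 0.057 | 0.42 | 0.82 | 0.99 | 1 |
| $f_{SS}\ge$ | 0.4% | 1.8% | 13% | 23% | 27% | 5/18 |

*Table I. Lower bounds from Eqs. (14), (21) and (22), for $\rho_{\min}=1/3$.*

The limit $5/18$ is attained by the configuration of Eq. (20), in which one heavy neutrino behaves as a Majorana particle and two as Dirac particles. It is $5/9$ of the same-sign fraction of a purely Majorana signal.

**A null result bounds the mixing from below.** For equal production of the three states, $f_{SS}<1.8\%$ requires $\eta_{\max}>2\eta_*$.

**An observation bounds it from above.** For an initial $N$, Eq. (7) gives

$$
\frac{d}{dt}|\psi_{\bar N}|^2=-\psi_{\bar N}^\dagger\gamma^*\psi_{\bar N}+\mathrm{Im}\,\psi_{\bar N}^\dagger\mu\psi_N .
$$

Integrating over time and applying Cauchy–Schwarz shows that the wrong-sign probability $P$ obeys $P\le(s_1/\gamma_{\min})\sqrt{P(1-P)}$. The same holds for an initial $\bar N$. Hence $f_{SS}\le2s_1^2/\gamma_{\min}^2$, and

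$$
\eta_{\min}\le\left(\frac{m_{(1)}}{\kappa_{\min}}\right)^{1/2}\left(\frac2{f_{SS}}\right)^{1/4}.\tag{23}
$$

Take BP2 with nearly equal masses and $\rho_{\min}=1/3$. A small measured $f_{SS}$ then fixes the squared mixing within a factor of about $(18/\xi^2)^{1/4}\simeq2.3$, without any knowledge of $V$ or of the mass differences.

**The diagonal texture.** For BP3 one has $|\mu_{\alpha\alpha}|=|m_{\alpha\alpha}|/\theta_\alpha^2$, where $m_{\alpha\alpha}$ are the diagonal entries of $m_\nu$. Eq. (11) and Cauchy–Schwarz give

$$
\mathcal P\ge\frac{\Sigma^2}{\Sigma^2+\sum_\alpha\kappa_\alpha^2\theta_\alpha^8},\qquad\Sigma=\sum_\alpha|m_{\alpha\alpha}|,\tag{24}
$$

for any hierarchy among the $\theta_\alpha$. With a massless lightest neutrino, Eq. (A2) applied to $m_\nu$ gives $\Sigma\ge0.041$ eV for normal ordering. For inverted ordering, $\Sigma\ge|m_{ee}|\gtrsim0.018$ eV.

If only $N_\tau$ is produced, as in Ref. [2], then $f_{SS}=2p_{\tau\tau}(1-p_{\tau\tau})$. For $|m_{\tau\tau}|=0.03$ eV and a mass of 400 GeV, this exceeds $3/8$ when $\theta_\tau^2\lesssim8\times10^{-7}$.

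## V. Conclusion and outlook

We have derived a lower bound on LNV in the decays of three inverse seesaw neutrinos that holds for every heavy spectrum and flavor structure. The only low-energy data compatible with three Dirac-like neutrinos are those with $s_1=s_2+s_3$.

Away from this hypersurface, LQ pair production at small mixing gives same-sign dileptons that violate lepton number. For equal production of the three states, their guaranteed fraction tends to the optimal value $5/18$. This fraction is sensitive to squared mixings near $10^{-7}$, about three orders of magnitude below the precision limits.

The general bound requires the LQ to feed all three heavy neutrinos. By Eq. (20), a LQ coupled to only one of them may miss the effect. The bound concerns flavor-summed decay fractions before cuts, and we make no claim about the mass reach, which needs a detector simulation. We have also not included damping by decoherence, which increases LNV for a single pair [7].

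The theorem does not refer to the production mechanism, so it can also be applied to heavy neutrinos from $Z'$ or scalar decays.

## Appendix: Proof of the Lemma

We use Mirsky's inequality [13], $\sum_k|s_k(\mu)-s_k(\mu')|\le\|\mu-\mu'\|_1$. It implies

$$
|\delta(\mu)-\delta(\mu')|\le\|\mu-\mu'\|_1.\tag{A1}
$$

**Matrices with zero diagonal.** A complex symmetric $3\times3$ matrix with zero diagonal can be made real by rephasing the three basis vectors. It is then traceless, so its largest singular value is the sum of the other two, and $\delta=0$. Removing the diagonal of a general $\mu$ and using Eq. (A1) gives

$$
\sum_i|\mu_{ii}|\ge\delta(\mu).\tag{A2}
$$

This is a special case of Thompson's inequalities [14]. Related trace relations, involving $|m_1\pm m_2\pm m_3|$, were found for the real linear seesaw in Ref. [8]. We need an extension of Eq. (A2) to arbitrary $\mathcal I'$.

**Notation.** Any real symmetric $6\times6$ matrix $Z$ has the form of $H_0$ in Eq. (7) when written in the $(N,\bar N)$ basis. Let $\mu[Z]/2$ be its lower-left block. The off-diagonal blocks make up $\frac12(Z+\mathcal IZ\mathcal I)$, whose eigenvalues are $\pm s_k(\mu[Z])/2$. Hence $\|\mu[Z]\|_1\le\|Z\|_1$.

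A unitary change of basis of the $N_i$ corresponds to a splitting of $\mathbb R^6$ into three orthogonal $\mathcal I$-invariant planes. The entry $\mu[Z]_{ii}$ vanishes exactly when the $2\times2$ block of $Z$ on the $i$th plane is a multiple of the identity.

**Claim.** *If $Z$ commutes with a complex structure $\mathcal I'$, then $\delta(\mu[Z])=0$.*

It suffices to find a splitting in which all three blocks are multiples of the identity. The symmetric matrix $C=-\frac12\{\mathcal I,\mathcal I'\}$ commutes with both $\mathcal I$ and $\mathcal I'$. Consider an eigenspace of $C$ with eigenvalue $c$. The block of $Z$ on it commutes with $\mathcal I'$. On this eigenspace $(\mathcal I'-c\mathcal I)^2=c^2-1$, and since $\mathcal I'-c\mathcal I$ is antisymmetric, $|c|\le1$.

*Case $|c|=1$.* Here $\mathcal I'=c\mathcal I$. Split the eigenspace into orthogonal $\mathcal I$-invariant planes. On each plane the block of $Z$ is symmetric and commutes with a rotation by $90^\circ$, so it is a multiple of the identity.

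*Case $|c|<1$.* Here $\mathcal I''=(\mathcal I'-c\mathcal I)/\sqrt{1-c^2}$ is a complex structure that anticommutes with $\mathcal I$. The eigenspace is then a quaternionic vector space, and its real dimension must be four. Identify it with the quaternions so that $\mathcal I$ and $\mathcal I''$ are left multiplication by $\mathbf i$ and $\mathbf j$. Then $\mathcal I'$ is left multiplication by $q=c\,\mathbf i+\sqrt{1-c^2}\,\mathbf j$.

The symmetric maps commuting with $\mathcal I'$ form a four-dimensional space, that of the Hermitian $2\times2$ matrices. The maps $x\mapsto\alpha x+qxr$, with $\alpha$ real and $r$ an imaginary quaternion, lie in this space and therefore exhaust it. Changing the identification by right multiplication with a unit quaternion, we may take $r=\beta\mathbf i$ with $\beta$ real.

On the $\mathcal I$-invariant planes $\mathrm{span}(1,\mathbf i)$ and $\mathrm{span}(\mathbf j,\mathbf k)$ one has $x\mathbf i=+\mathbf ix$ and $x\mathbf i=-\mathbf ix$, respectively. Thus

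$$
qxr=\mp\beta\left(c+\sqrt{1-c^2}\,\mathbf k\right)x .
$$

Left multiplication by $\mathbf k$ exchanges the two planes. The two blocks are therefore $\alpha\mp\beta c$ times the identity, which proves the Claim.

**End of the proof.** The matrix $H_0-E$ commutes with $\mathcal I'$, so $\delta(\mu[H_0-E])=0$. Eq. (A1) then gives $\delta\le\|\mu[E]\|_1\le\|E\|_1$. ∎
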